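# A short proof of Majid's codifferential formula for the Levi-Civita connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Majid showed that a codifferential on an exterior differential algebra determines, by an explicit formula, a torsion-free metric covariant derivative, even when the metric is degenerate. We derive his theorem from two one-line commutator identities. We also make precise the nondegeneracy needed for its last assertion, and give a short construction of the central extension in his noncommutative companion theorem.

## 1. The theorem

Let $k$ be a field of characteristic not 2 and $A$ a commutative $k$-algebra. Let $\Omega=\bigwedge_A\Omega^1$ be a differential graded algebra (DGA) with $\Omega^1=A\,dA$. Products of forms are written by juxtaposition. Commutators and derivations are graded, and elements of $A$ are identified with multiplication operators. The Leibniz defect of a homogeneous operator $P$ is
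$$L_P(\eta,\xi)=P(\eta\xi)-(P\eta)\xi-(-1)^{|P||\eta|}\eta\,P\xi .$$

Let $(\ ,\ )$ be a symmetric $A$-bilinear form on $\Omega^1$, possibly degenerate. For $\omega\in\Omega^1$, let $i_\omega$ be the derivation of degree $-1$ that equals $(\omega,\ )$ on $\Omega^1$. Define derivations of degree 0 by
$$\mathcal L_\omega=d\,i_\omega+i_\omega d,\qquad (\alpha\beta)\perp\ =\beta\, i_\alpha-\alpha\, i_\beta\qquad(\alpha,\beta\in\Omega^1).$$
The second definition extends additively to all 2-forms.

Let $\delta:\Omega\to\Omega$ be $k$-linear of degree $-1$, and suppose that
$$[\delta,a]=i_{da},\qquad [\delta^2,a]=0\qquad(a\in A).\tag{H}$$
These are the pairs $(\Omega,\delta)$ of *classical type* in [M, Definition 2.3].

A *covariant derivative* is a family of degree 0 operators $\nabla_\omega$, additive in $\omega\in\Omega^1$, such that
$$\nabla_{a\omega}=a\nabla_\omega,\qquad[\nabla_\omega,a]=(\omega,da).$$
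Its metric-compatibility tensor and its torsion are, for 1-forms $\omega,\eta,\zeta$,
$$
\begin{aligned}
C_\omega(\eta,\zeta)&=(\omega,d(\eta,\zeta))-(\nabla_\omega\eta,\zeta)-(\eta,\nabla_\omega\zeta),\\
T(\omega,\eta)(\zeta)&=(\omega,\nabla_\eta\zeta)-(\eta,\nabla_\omega\zeta)-i_\omega i_\eta d\zeta .
\end{aligned}
$$
Both are $A$-linear in each argument. Indeed, $C$ is symmetric in $\eta,\zeta$, so only the argument $\zeta$ needs checking. Replacing $\zeta$ by $a\zeta$ gives two opposite extra terms $\pm(\omega,da)(\eta,\zeta)$ in $C$. The extra terms in $T$ are $(\eta,da)(\omega,\zeta)-(\omega,da)(\eta,\zeta)-i_\omega i_\eta(da\,\zeta)=0$.

The metric is *nondegenerate* if no nonzero form of positive degree is killed by every $i_\zeta$. This is the property used in Majid's proof. Section 3 shows that it is the usual condition on 1-forms when $\Omega^1$ is projective, and that the condition on 1-forms alone is insufficient in general.

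**Theorem 1** (Majid [M, Theorem 2.8]). *Under (H), the formula*
$$\nabla_\omega\eta=\tfrac12\big(L_\delta(\omega,\eta)+\mathcal L_\omega\eta+d\omega\perp\eta\big),\qquad\omega\in\Omega^1,\ \eta\in\Omega,$$
*defines a covariant derivative with $T=0$ and $C=0$. If the metric is nondegenerate, each $\nabla_\omega$ is a derivation of $\Omega$.*

### Previous proofs

The only proof I know in this generality is Majid's. It has four ingredients:

1. interior products by 2-forms, their Leibniz defect, and the relation $[\delta,i_\zeta]=i_{d\zeta}$ [M, (2.2), (2.3)];
2. a formula for $i_\zeta L_\delta(\omega,\eta)$, and an induction carrying its 2-form correction terms [M, Lemma 2.4];
3. two identities relating $T$ and $C$ to the symmetric and antisymmetric parts of $\nabla$ [M, Lemma 2.6], used to deduce $C=0$ from $T=0$;
4. a separate eight-term cancellation proving $T=0$.

On manifolds, the Leibniz defect of the divergence is the Schouten bracket up to sign [K, CF]. Closely related to Theorem 1 is Goldberg's formula, proved and generalised by De Nicola and Yudin [DY]; see also [HQR] and [QR, Lemma 1]. The short proof in [DY] starts by expressing $\delta$ through the Levi-Civita connection in an orthonormal frame. It does not give Theorem 1, where there need be no frame and the existence of the connection is part of the conclusion.

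### What is new

The main contribution is the proof in Section 2. It eliminates ingredients 1, 3 and 4. From ingredient 2 it needs only the case of exact $\zeta$, which we prove directly in one line. Evaluating that identity on an exact form gives a three-term formula from which both $T=0$ and $C=0$ can be read off. Its right side is a derivation, which gives the last assertion.

The counterexample in Section 3 and the construction in Section 4 also appear to be new. Neither is needed for Theorem 1, and no result of [M] is assumed anywhere.

The use of iterated commutators follows Koszul [K] and the theory of derived brackets [KS]. Formula (3) below is the form of the Koszul formula familiar from $\Gamma$-calculus [BGL]. The linearity check in Step 1 and the idea of inducting by contraction in Step 3 are as in [M].

## 2. Proof of Theorem 1

Let $e_\omega$ be left multiplication by $\omega\in\Omega^1$, so that $[e_\omega,i_\zeta]=(\omega,\zeta)$. Write $2\nabla_\omega=B_\omega+S_\omega$, where
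$$B_\omega=L_\delta(\omega,\ )=[\delta,e_\omega]-(\delta\omega),\qquad S_\omega=\mathcal L_\omega+d\omega\perp .$$
The operator $S_\omega$ is a derivation with $S_\omega a=(\omega,da)$.

The idea is that $[\delta,e_\omega]$ has the shape of Cartan's formula $[d,i_\omega]$ and can be handled in the same way. By (H), $[\delta,i_{da}]=[\delta^2,a]=0$. The function $\delta\omega$ commutes with $a$ and with $i_{da}$. The Jacobi identity therefore gives
$$[B_\omega,a]=[[\delta,a],e_\omega]=(\omega,da),\tag{1}$$
$$[B_\omega,i_{da}]=[\delta,[e_\omega,i_{da}]]=[\delta,(\omega,da)]=i_{d(\omega,da)}.\tag{2}$$
Since $B_\omega1=0$, (1) also gives $B_\omega a=(\omega,da)$.

**Step 1: $\nabla$ is a covariant derivative.** By (1), $[\nabla_\omega,a]=(\omega,da)$. By (H) and the definitions,
$$
\begin{aligned}
(B_{a\omega}-aB_\omega)\eta&=i_{da}(\omega\eta)-(i_{da}\omega)\eta=-\omega\,i_{da}\eta,\\
(S_{a\omega}-aS_\omega)\eta&=da\,i_\omega\eta+(da\,\omega)\perp\eta=\omega\,i_{da}\eta .
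\end{aligned}
$$
Adding gives $\nabla_{a\omega}=a\nabla_\omega$.

**Step 2: $T=0$ and $C=0$.** For $a,b,f\in A$, put $g_{ab}=(da,db)$ and $X_af=(da,df)$. Apply the identity $[B_{da},i_{dc}]=i_{dg_{ac}}$ from (2) to $db$:
$$X_ag_{bc}-(B_{da}db,dc)=X_bg_{ac}.$$
Since $S_{da}db=dg_{ab}$, we obtain
$$2(\nabla_{da}db,dc)=X_ag_{bc}-X_bg_{ac}+X_cg_{ab}.\tag{3}$$
The right side is symmetric in $a,c$, which says that $T(da,dc)(db)=0$. Adding (3) to its copy with $b,c$ exchanged gives $2X_ag_{bc}$, which says that $C_{da}(db,dc)=0$. Exact forms span $\Omega^1$ over $A$, so $T=C=0$.

**Step 3: the derivation property.** Assume nondegeneracy. It suffices to show that $F=L_{B_\omega}$ vanishes. For any derivation $\iota$ of degree $-1$, the product rule gives
$$\iota F(\eta,\xi)=F(\iota\eta,\xi)+(-1)^{|\eta|}F(\eta,\iota\xi)+L_{[\iota,B_\omega]}(\eta,\xi).$$
For $\iota=i_{da}$ the last term is zero, because $[\iota,B_\omega]$ is a derivation by (2).

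Now induct on $n=|\eta|+|\xi|$. The case $n=0$ follows from (1). For $n>0$, the displayed identity and the inductive hypothesis show that the $n$-form $F(\eta,\xi)$ is killed by every $i_{da}$, hence by every $i_\zeta$. It is therefore zero. ∎

**Remarks.** (a) On a 1-form $\eta$, the expression $S_\omega\eta=i_\omega d\eta+i_\eta d\omega+d(\omega,\eta)$ is symmetric in $\omega,\eta$, while $B_\omega\eta$ is antisymmetric. Hence $\nabla_\omega\eta-\nabla_\eta\omega=L_\delta(\omega,\eta)$. Thus the form-valued torsion of [M, Proposition 2.7] vanishes too.

(b) On an oriented pseudo-Riemannian manifold, take $\delta=(-1)^{p+1}\star^{-1}d\,\star$ on $p$-forms. Then (H) follows from $d^2=0$ and the pointwise identity $\star\, i_\omega\eta=(-1)^{p+1}\omega\wedge\star\eta$. By Theorem 1 and the uniqueness of the Levi-Civita connection, $\nabla_\omega$ is the Levi-Civita derivative along $\omega^\sharp$ on forms of every degree.

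## 3. The meaning of nondegeneracy

Majid does not spell out a definition of "nondegenerate". His proof of [M, Lemma 2.4] cancels $i_\zeta$ from an equality between forms of arbitrary positive degree, which is the definition adopted above. Call the metric *weakly nondegenerate* if this cancellation is assumed only for 1-forms.

**Proposition 2.** *(a) If $\Omega^1$ is projective, weak nondegeneracy implies nondegeneracy.*

*(b) For general $\Omega^1$, weak nondegeneracy does not imply that $\nabla_\omega$ is a derivation.*

Part (a) covers manifolds. It also covers all invertible metrics, since an inverse metric supplies a dual basis of $\Omega^1$.

*Proof.* (a) For $\phi\in\operatorname{Hom}_A(\Omega^1,A)$, let $\iota_\phi$ denote contraction. Contractions anticommute. So if $\xi\in\Omega^n$ is killed by every $i_\zeta$, the same holds for each 1-form $\iota_{\phi_2}\cdots\iota_{\phi_n}\xi$, which therefore vanishes. Hence all $n$-fold contractions of $\xi$ vanish.

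Write $\Omega^1$ as a direct summand of a free module $V$. Then $\Omega^n$ embeds in $\bigwedge^nV$, where the coordinates of $\xi$ are such contractions. Thus $\xi=0$.

(b) Let $A=k[x,y,z]$, and let $\Omega$ be its de Rham algebra modulo the ideal generated by the closed form $\rho=y\,dx+x\,dy$. Every form in this ideal has coefficients vanishing at $x=y=0$, so $dx\,dy\ne0$ in $\Omega$.

The commuting vector fields $U=x\partial_x-y\partial_y$ and $Z=\partial_z$ satisfy $\rho(U)=\rho(Z)=0$. Their contractions $\iota_U,\iota_Z$ and Lie derivatives $\ell_U,\ell_Z$ therefore act on $\Omega$, and all graded commutators among these four operators vanish. Put
$$(\omega,\eta)=\omega(U)\eta(U)+\omega(Z)\eta(Z),\qquad\delta_0=\iota_U\ell_U+\iota_Z\ell_Z .$$
Then $[\delta_0,a]=U(a)\iota_U+Z(a)\iota_Z=i_{da}$ and $\delta_0^2=0$, so (H) holds.

The metric is weakly nondegenerate. If $\omega=p\,dx+q\,dy+r\,dz$ is orthogonal to $dz$ and $dx$, then $r=0$ and $xp=yq$. So $\omega$ is a multiple of $\rho$ and is zero in $\Omega$.

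Let $E$ equal $\iota_Z$ on $\Omega^3$ and zero in other degrees. It is $A$-linear with image $A\,dx\,dy$. We have $i_\omega E=0$, because $\iota_Z(dx\,dy)=0$ and $\iota_U(dx\,dy)=\rho=0$. We have $Ei_\omega=0$, because $\Omega^4=0$. Hence $\delta_1=\delta_0+E$ also satisfies (H) for the same metric:
$$[\delta_1,a]=i_{da},\qquad[\delta_1^2,a]=[\delta_0,i_{da}]+[E,i_{da}]=0.$$

The two operators $\nabla_{dx}$ obtained from $\delta_1$ and $\delta_0$ differ by $\tfrac12L_E(dx,\ )$. This difference kills $dy$ and $dz$ but sends $dy\,dz$ to $\tfrac12dx\,dy\ne0$. So they cannot both be derivations. ∎

## 4. The noncommutative companion

Majid's "quantum Koszul formula" [M, Theorem 3.12], applied in [MW], extends the formula of Theorem 1 to noncommutative DGAs. His proof uses a cocycle description of central extensions and a sixteen-term cancellation. We instead exhibit the extension as a subquotient of a tensor product of DGAs, so that it inherits the DGA axioms.

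In this section $\Omega$ is any nonnegatively graded DGA, with $A=\Omega^0$. Let $\perp$ be a bilinear operation of degree $-2$ that vanishes when either argument lies in $A$ and satisfies
$$(-1)^{|\eta|}(\omega\eta)\perp\zeta+(\omega\perp\eta)\zeta=\omega\perp(\eta\zeta)+(-1)^{|\omega|+|\eta|}\omega(\eta\perp\zeta).\tag{4}$$
Let $\delta$ be linear of degree $-1$, with
$$\delta(a\omega)=a\,\delta\omega+da\perp\omega,\qquad\delta(\omega a)=(\delta\omega)a+r(\omega\otimes da)$$
for some bimodule map $r:\Omega\otimes_A\Omega^1\to\Omega$. Fix $h\in k$ (Majid's $\lambda/2$). Put $\Delta=d\delta+\delta d$ and
$$[\![\omega,\eta]\!]=L_\delta(\omega,\eta)+\omega\perp d\eta-(-1)^{|\omega|}d\omega\perp\eta-(-1)^{|\omega|}d(\omega\perp\eta).$$
In the setting of Theorem 1, with $|\omega|=1$ and $\omega\perp\ =i_\omega$, this is $2\nabla_\omega\eta$.

**Theorem 3** (Majid). *The space $\Omega\oplus\theta\Omega$ is a DGA in which $\theta$ is a closed, graded-central element of degree 1 with $\theta^2=0$, and*
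$$\omega\cdot\eta=\omega\eta-h\theta[\![\omega,\eta]\!],\qquad d_\cdot\,\omega=d\omega-h\theta\Delta\omega .$$
*Moreover $[\![a,\eta]\!]=0$, and $[\![\omega a,b]\!]$ is a linear function of $\omega\otimes_A a\,db$, for $a,b\in A$.*

In Majid's terminology, the last two properties say that the extension is *cleft* and *regular*. The form of $\Delta$ says that it is *flat*.

*Proof.* Let $R=\Omega\oplus\epsilon\Omega$, where $\epsilon$ is central of degree 2 and $\epsilon^2=0$. Define a product and an operator on $R$, both linear over $k[\epsilon]$, by
$$\omega*\eta=\omega\eta-(-1)^{|\omega|}h\epsilon\,(\omega\perp\eta),\qquad D=d+h\epsilon\delta .$$
Comparing coefficients of $\epsilon$ shows that (4) makes $*$ associative. This is the usual first-order deformation by a Hochschild cocycle [G]. Directly from the definitions,
$$D(\omega*\eta)-D\omega*\eta-(-1)^{|\omega|}\omega*D\eta=h\epsilon[\![\omega,\eta]\!],\qquad D^2=h\epsilon\Delta.\tag{5}$$

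Adjoin a graded-central element $t$ of degree $-1$ with $t^2=0$. Then $R\oplus tR$ is a DGA with differential $\partial(u+tv)=v$. It is the tensor product of $(k\oplus kt,\ \partial t=1)$ and $(R,0)$.

Put $\theta=t\epsilon$ and $s(u)=u+tDu$ for $u\in R$. Then
$$\partial\theta=\epsilon,\qquad\theta^2=\theta\epsilon=0,\qquad s(\epsilon u)=\epsilon s(u),\qquad\theta s(\omega)=\theta\omega,$$
and (5) gives
$$s(\omega)s(\eta)=s(\omega*\eta)-h\theta[\![\omega,\eta]\!],\qquad\partial s(\omega)=s(D\omega)-h\theta\Delta\omega.\tag{6}$$
Hence $Q=s(\Omega)\oplus\epsilon s(\Omega)\oplus\theta s(\Omega)$ is a sub-DGA. The sum is direct because $s(u)$ has $t$-free part $u$.

The element $\epsilon$ is central and closed, so $\epsilon Q=\epsilon s(\Omega)$ is a differential ideal. By (6), the quotient $Q/\epsilon Q\cong\Omega\oplus\theta\Omega$ has the required product and differential.

Finally, $[\![a,\eta]\!]=\delta(a\eta)-a\,\delta\eta-da\perp\eta=0$. Taking the middle argument of (4) in $A$ gives $(\omega a)\perp\zeta=\omega\perp(a\zeta)$. So $\perp$ descends to $\Omega\otimes_A\Omega$, and
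$$[\![\omega a,b]\!]=r(\omega\otimes a\,db)+\omega\perp(a\,db).\qquad∎$$

By (6), $Q$ itself is the further extension with $d\theta\ne0$ in [M, Proposition 3.21], so the same argument proves that result.
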